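\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tm}{\tilde m}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\pl}[2]{\wedge\binom{#1}{#2}}

\begin{document}

\begin{center}
{\large\bf Exact duality of vacua and M5-branes\\ in $SU(N)\times SU(N')$ product group theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the M-theoretic duality of Lee and Sin to $SU(N)\times SU(N')$ theories with a bifundamental superpotential of any degree and arbitrary meson couplings. From the Konishi anomalies and the glueball superpotential we construct an explicit one-to-one map between electric and magnetic vacua at fixed couplings. The map requires terms in the magnetic superpotential that are nonlinear in the singlets. For diagonal couplings we also express the parameters of the M5-brane through those of the field theory. The same method treats the $U(N)$ theory with an adjoint.
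\end{abstract}

\section{Introduction}

Seiberg duality \cite{sei} has been extended to theories with an adjoint field \cite{kss} and, by Intriligator, Leigh and Strassler, to $SU(N)\times SU(N')$ with superpotential $\Tr(X\bar X)^{k+1}$ \cite{ils}. In type IIA string theory these dualities are rearrangements of branes \cite{hw,bh}. More recently, a duality of the product group type was derived from the adjoint one \cite{fk}.

In M-theory the branes merge into one fivebrane \cite{wit}, whose curve for product groups was studied in \cite{nos,gp}. Schmaltz and Sundrum \cite{ss} obtained the electric and magnetic configurations of SQCD as two limits of one family of curves. Lee and Sin \cite{ls} did the same for the product group with $k=1$, using curves of genus zero. Their two limits lie at different values of the parameters, and they left open how these parameters are related to the field theory.

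Curves can also be derived in field theory, from the generalized Konishi anomalies and the glueball superpotential \cite{dv,cdsw,csw,fw}. For quivers, duality then appears as a change of basis in the geometry \cite{cfikv}, and hyperelliptic curves for tensor matter without adjoints were found in \cite{lan}. The work closest to ours is that of Mazzucato \cite{maz} on the adjoint theory. He matched the two sides exactly for constant quark masses. For general meson couplings he matched them at leading semiclassical order and conjectured that the vacua agree. The vacua of that theory were studied further in \cite{ye}. We know of no exact matching for general meson couplings, for either the adjoint or the product theory.

In this paper we give such a matching for both. It holds for every $k$, for curves of every genus that occurs, and for noncommuting couplings, including those that mix the flavors of the two groups. We obtain the operator map, the scale relations with their signs, and the equality of the vacuum superpotentials up to an explicit constant. We then construct the M5-brane of a vacuum and find the dictionary missing in \cite{ls}.

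Our physical inputs are the anomaly equations and the Dijkgraaf--Vafa superpotential. The latter does not directly cover certain exceptional vacua, such as those with a massless flavor at a singular point of the curve. For these we adopt a prescription, which is stated below. A vacuum will mean a set of expectation values of the chiral operators with zero baryon numbers.

Section 2 treats the simple group and contains the algebra used throughout. Section 3 contains the main result, the duality for $SU(N)\times SU(N')$ and its M-theory description. Section 4 concludes.

\section{Duality in $U(N)$ theories}

\subsection{The duality in gauge theory}

The electric theory has gauge group $U(N)$, an adjoint $\Phi$ and $n$ flavors, with
\begin{equation}
W=\Tr\U(\Phi)+\sum_{j=0}^{d-1}\tr m_jM_j,\qquad M_j=\bar Q\Phi^jQ .\label{Wel}
\end{equation}
Here $\U'(x)=gx^d+\cdots$ with $g\ne0$, and $m(x)=\sum m_jx^j$ is an arbitrary matrix polynomial of degree less than $d$. We write $\Tr$ for color traces, $\tr$ for flavor traces, and $\kappa=\Lambda^{2N-n}$. For a Laurent series in $1/x$, $[\ ]_+$ and $[\ ]_-$ are the polynomial part and the remainder, and $\Res$ is the coefficient of $1/x$. The sign $\equiv$ means equality up to a polynomial.

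The magnetic theory \cite{kss} has gauge group $U(\tN)$, $\tN=dn-N$, an adjoint $\Psi$, quarks $q,\bar q$ and singlet matrices $\tm_j$. We put $\tm(x)=\sum\tm_jx^j$ and take
\begin{equation}
\tilde W=-\Tr\U(\Psi)+\sum_{j=0}^{d-1}\tr\tm_j\tM_j+W_0,\qquad \tM_j=\bar q\Psi^jq,\label{Wmag}
\end{equation}
\begin{equation}
W_0=\Res\sum_{\ell\ge1}(-1)^{\ell-1}\frac{C_{\ell-1}}{\ell}\,\frac{\tr(m\tm)^\ell}{\U'^{\,2\ell-1}},\label{W0}
\end{equation}
where $C_\ell=1,1,2,5,\ldots$ are the Catalan numbers. Only terms with $2\ell\le d+1$ contribute. The usual singlets $P_j$ are defined by $\tm=[\U'\sum P_jx^{-j-1}]_+$, and the term $\ell=1$ is the usual source $\sum\tr m_jP_j$. The other terms are new. They vanish when $2\deg m\le d$.

\subsection{The vacuum equations}

Define the expectation values
\[
R=-\frac1{32\pi^2}\Big\langle\Tr\frac{W_\alpha W^\alpha}{x-\Phi}\Big\rangle,\qquad
M=\Big\langle\bar Q\frac1{x-\Phi}Q\Big\rangle,\qquad
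T=\Big\langle\Tr\frac1{x-\Phi}\Big\rangle ,
\]
and let $\chi=x^N(1+O(1/x))$ solve $\chi'/\chi=T$. With $\eta=\U'-2R$, the anomaly equations of \cite{csw} are
\begin{equation}
\U'R-R^2\equiv0,\qquad mM\equiv Mm\equiv R,\qquad \eta T+\tr m'M\equiv0.\label{an}
\end{equation}
We need one more, from $\delta\Phi=(x-\Phi)^{-1}Q\alpha\bar Q$ with $\alpha$ a flavor matrix. (A variation of this kind was used for cyclic quivers in \cite{dks}.) The two terms of (\ref{Wel}) vary by $\tr\alpha[\U'M]_-$ and $\tr\alpha\big[[Mm]_+M\big]_-$. The anomaly is $R\tr\alpha M$, because $W_\alpha Q=0$ in the chiral ring. Using $[Mm]_+=Mm-R$ we get
\begin{equation}
\eta M+MmM\equiv0.\label{ric}
\end{equation}
It will be convenient to set
\[
K=\eta+mM,\qquad \hat K=\eta+Mm .
\]

By (\ref{an}), $\eta^2$ is a polynomial. Let $\Sigma$ be the normalization of the hyperelliptic curve it defines, and $\sigma$ the exchange of sheets. Let $A$ and $C$ be the points at infinity where $\eta\simeq\U'$ and $\eta\simeq-\U'$. The series above are expansions at $A$.

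Call a solution \emph{ordinary} if $\det m$ and $\eta^2$ have no common zero, and \emph{exceptional} otherwise. For an ordinary solution, extremizing the glueball superpotential gives the condition \cite{csw}
\begin{equation}
\chi\ \text{is meromorphic on }\Sigma,\ \text{finite at finite }x,\ \text{and}\quad \chi\chi^\sigma=\kappa\det m.\label{csw}
\end{equation}
We recast it in a form suited to duality. Denote by $\pl{a}{b}$ the vector of all $n\times n$ minors of the $2n\times n$ matrix with blocks $a$ and $b$, and define two vectors of series,
\begin{equation}
\Omega^A=\chi\pl{1}{M},\qquad \Omega^C=\frac{\kappa}{\chi}\pl{m}{\hat K}.\label{Om}
\end{equation}
The condition we shall use is the following.
\begin{itemize}
\item[(V)] $\Omega^A$ and $\Omega^C$ are the expansions at $A$ and $C$ of a meromorphic vector $\Omega$ on $\Sigma$ which is finite at finite $x$.
\end{itemize}

For ordinary solutions (V) is equivalent to (\ref{csw}). The first component of (V) is (\ref{csw}), so assume (\ref{csw}). Then $M=m^{-1}(R+\text{polynomial})$ is meromorphic, and $M^\sigma=M+\eta m^{-1}=\hat Km^{-1}$. The left sides of (\ref{ric}) and of the last equation in (\ref{an}) are $\sigma$-invariant, so these equations hold on both sheets. The vector $\Omega=\chi\pl1M$ has the expansions (\ref{Om}), and it is finite wherever $\det m\neq0$.

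Near a zero of $\det m$ we have $\eta\neq0$. The matrices $mM$, $\hat K$ and $\hat KM$ are regular by (\ref{an}) and (\ref{ric}). Hence
\[
\Pi=1-\frac1\eta\binom{m}{\hat K}\,(-M,\ 1)
\]
is a holomorphic projector onto the span of the columns of $e=\binom1M$. It satisfies $\Pi e'=-e\,mM'/\eta$. Write $e=Eh$, where $E$ is a holomorphic frame of the image of $\Pi$, so that $\Pi E'=E\gamma$ with $\gamma$ holomorphic. Then $h^{-1}(\gamma h+h')=-mM'/\eta$, and
\[
(\log\chi\det h)'=\frac{\eta T+\tr m'M-\tr(mM)'}{\eta}-\tr\gamma .
\]
The right side is regular by (\ref{an}). So $\Omega=\chi\det h\wedge E$ is finite, as claimed.

For exceptional solutions we take (V) as the prescription. Classically the components of $\Omega^A$ are minors of $\left(\begin{smallmatrix}x-\Phi&Q\\ \bar Q&0\end{smallmatrix}\right)$, so (V) expresses the rank constraints on the mesons. As a quantum test take $\U'=gx$ and $m=0$. Then $R=0$, $M=M_0/x$ and $\chi=x^N$, and (V) says that $\operatorname{rank}M_0\le N$ and $n\ge N$. These are the known conditions in massless SQCD \cite{is}.

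At fixed singlets the magnetic theory has the form (\ref{Wel}). Its vacua therefore obey the same equations with $(\U,m,N,\kappa)$ replaced by $(-\U,\tm,\tN,\tilde\kappa)$, together with the singlet equations $\tM_j=-\partial W_0/\partial\tm_j$.

\subsection{The map between vacua}\label{sec:map}

We first rewrite the singlet equations. From (\ref{W0}), $\delta W_0=-\Res\tr(\delta\tm\,Z)$ with
\[
Z=\sum_{\ell\ge1}(-1)^\ell C_{\ell-1}\frac{(m\tm)^{\ell-1}m}{\U'^{\,2\ell-1}} .
\]
The Catalan recursion gives $-\U'Z+Z\tm Z=m$. The singlet equations say that $D=\tM-Z$ is $O(x^{-d-1})$. Now
\[
-\U'\tM+\tM\tm\tM-m=-\U'D+D\tm\tM+Z\tm D,
\]
and the leading term on the right is $-gx^dD$. So the singlet equations hold exactly when the left side has no polynomial part. Given the magnetic version of (\ref{ric}), they are equivalent to
\begin{equation}
\tilde\eta\tM+\tM\tm\tM=m.\label{Fterm}
\end{equation}
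Had we kept only $\ell=1$ in (\ref{W0}), the right side would be $m+[\tM\tm\tM]_+$, which in general depends on the vacuum. This is why the new terms are needed.

Given an electric vacuum, we define
\begin{equation}
\tilde R=-R,\qquad \tm=\eta M+MmM,\qquad \tM=-K^{-1}m,\qquad \tilde\chi=\frac{\det K}{g^n\chi}.\label{map}
\end{equation}
By (\ref{ric}), $\tm$ is a polynomial of degree less than $d$. Since $K=gx^d+\cdots$, we have $\tM=O(1/x)$, and $\tilde\chi$ is monic of degree $dn-N$. Also $\tilde\eta=-\eta$. From $Km=m\hat K$ and $\tm=MK=\hat KM$ we obtain
\begin{equation}
\tM\tm=-mM,\qquad \tm\tM=-Mm,\qquad \tilde\eta\tM+\tM\tm\tM=-K\tM=m.\label{id1}
\end{equation}
These give the magnetic meson equations and (\ref{Fterm}). The equation for $\tilde R$ is immediate. Next, $\tilde T=\tr K^{-1}K'-T$, and differentiating $\tm=MK$ gives
\[
\tr\tm'\tM=-\tr M'm-\tr K'+\eta\tr K'K^{-1}.
\]
Therefore
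\begin{equation}
\tilde\eta\tilde T+\tr\tm'\tM=\eta T+\tr m'M-\tr(\eta+2mM)'.\label{id2}
\end{equation}
Since $\eta+2mM\equiv0$, the last anomaly equation holds as well.

It remains to check (V). The two curves have the same equation. We identify them so that the functions $\eta$ and $\tilde\eta$ agree, which exchanges $A$ and $C$. Let $J$ be the signed permutation of minors induced by $\binom ab\to\binom b{-a}$. Using $\det K=\det\hat K$ and (\ref{id1}),
\begin{equation}
\begin{aligned}
\tilde\Omega^A&=\frac1{g^n\chi}\pl{\hat K}{-m}=\frac{J\Omega^C}{g^n\kappa},\\
\tilde\Omega^C&=\frac{\tilde\kappa}{\tilde\chi}\pl{MK}{-K}=\tilde\kappa g^nJ\Omega^A.
\end{aligned}\label{id3}
\end{equation}
If $\kappa\tilde\kappa=g^{-2n}$, which is the scale relation of \cite{kss}, these are the expansions of $\tilde\Omega=J\Omega/(g^n\kappa)$. So (V) holds in the magnetic theory. In particular, $\chi$ and $\tilde\chi$ are proportional to two Pl\"ucker coordinates of one map from $\Sigma$ to a Grassmannian.

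The same construction can be applied to any magnetic vacuum. By (\ref{Fterm}) it produces an electric vacuum with the given coupling $m$. The two constructions are inverse to each other, because $\tilde\eta+\tm\tM=-\hat K$ and $\hat K^{-1}\tm=M$. For $n=1$, the exchange of $m$ and $\tm$ is Cantor's reduction step for divisors in Mumford's form \cite{mum}.

Finally we compare superpotentials. The $R$-symmetry with $R(\Phi)=0$ and $R(Q)=1$ gives $\langle W\rangle=\Res\U T$ for the effective superpotential in the vacuum. Likewise $\langle\tilde W\rangle=-\Res\U\tilde T+W_0$. Since $K(K-\eta)=m\tm$,
\[
\log\det K=n\log\eta+\sum_{\ell\ge1}(-1)^{\ell-1}(2\ell-1)\frac{C_{\ell-1}}{\ell}\,\frac{\tr(m\tm)^\ell}{\eta^{2\ell}} .
\]
Integration by parts gives
\[
\Res\U(T+\tilde T)=n\sum_{\U'(a)=0}\U(a)-\Res\U'\log\det(K/\U').
\]
The term $n\log(\eta/\U')$ contributes $-n\Res\eta$. In the sum over $\ell$ we may replace $\eta$ by $\U'$ without changing the residue. Together with $-W_0$, that sum then gives $2\Res\tr\tm Z=2\Res\tr\tm\tM=-2\Res\tr mM$. Thus
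\begin{equation}
\Res\U(T+\tilde T)-W_0=n\sum_{\U'(a)=0}\U(a)-\Res\tr(\eta+2mM),\label{id4}
\end{equation}
and the last term vanishes.

We have shown that \emph{for all couplings, (\ref{map}) is a bijection between the solutions of the electric and magnetic vacuum equations, and $\langle W\rangle-\langle\tilde W\rangle=n\sum\U(a)$ is the same in all of them.} Note that (\ref{Fterm}) and (\ref{id1})--(\ref{id4}) used only the equation (\ref{ric}), its magnetic version, and the orders of the series at infinity.

\section{Duality in the $SU(N)\times SU(N')$ model}

\subsection{Duality in gauge theory}

Write $N_1=N$ and $N_2=N'$. The electric theory has bifundamentals $X,\bar X$ and $F_a$ flavors $Q_a,\bar Q_a$ of $SU(N_a)$. We set $n=F_1+F_2$ and
\[
\Phi=\begin{pmatrix}0&X\\ \bar X&0\end{pmatrix},\qquad
Q=\begin{pmatrix}Q_1&0\\0&Q_2\end{pmatrix},\qquad
\bar Q=\begin{pmatrix}\bar Q_1&0\\0&\bar Q_2\end{pmatrix}.
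\]
The superpotential is
\begin{equation}
W=\Tr V(X\bar X)+\sum_{j=0}^{2k}\tr m_j\,\bar Q\Phi^jQ,\qquad V'(z)=gz^k+\cdots,\quad V(0)=0.\label{Wprod}
\end{equation}
The $m_j$ are block diagonal for even $j$ and block off-diagonal for odd $j$, and otherwise arbitrary. They couple to all the mesons of \cite{ils}. This is (\ref{Wel}) with $\U(x)=\frac12V(x^2)$ and $d=2k+1$. With $\Gamma=\operatorname{diag}(1_{F_1},-1_{F_2})$ we have the grading
\begin{equation}
m(-x)=\Gamma m(x)\Gamma,\qquad M(-x)=-\Gamma M(x)\Gamma.\label{grade}
\end{equation}
We write $z=x^2$, $\beta_a=\det m_{aa}(0)$, $\kappa_1=\Lambda_1^{3N_1-N_2-F_1}$, $\kappa_2=\Lambda_2^{3N_2-N_1-F_2}$ and $\kappa=\kappa_1\kappa_2$.

The magnetic group \cite{ils} is $SU(\tN_1)\times SU(\tN_2)$, with $F_a$ flavors of $SU(\tN_a)$ and
\begin{equation}
\tN_1=(k+1)F_1+kF_2-N_1,\qquad \tN_2=(k+1)F_2+kF_1-N_2.\label{ranks}
\end{equation}
For $k=1$ these are the $\tN'$ and $\tN$ of \cite{ls}. We take the superpotential (\ref{Wmag}), (\ref{W0}), with $\Psi$ built from bifundamentals $Y,\bar Y$ and with $\tm$ graded like $m$. For $m=0$ and monomial $V$ it is that of \cite{ils} up to rescalings. Already for $k=1$ there is a new term, $-\tr(m_2\tm_2)^2/2g^3$, whenever the couplings $\bar QX\bar XQ$ are present.

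\subsection{The vacuum equations}

Let $R_1(z)=S_1/z+\cdots$ be defined like $R$, with $(z-X\bar X)^{-1}$ and the field strength of the first group. Define $R_2(z)$ in the same way with $\bar XX$ and the second group. Put
\[
r_a=xR_a(x^2),\qquad \nu=S_2-S_1,\qquad \eta=\U'-r_1-r_2 .
\]
Let $T_a$ be the part of $T$ from the $a$th color block. The two field strengths are intertwined by $X$ in the chiral ring, and the traces of positive powers of $X\bar X$ and $\bar XX$ agree. Hence $r_2-r_1=\nu/x$ and $T_2-T_1=(N_2-N_1)/x$.

We use the same variations as for the adjoint, projected onto the blocks that are present. Each entry of $\Phi$ has one index in each group, so in the anomaly of $\delta\Phi$ the two color traces belong to different groups. This replaces
\[
R^2\to2r_1r_2,\qquad 2RT\to2(r_1T_2+r_2T_1),\qquad RM\to\operatorname{diag}(r_21_{F_1},r_11_{F_2})M ,
\]
while the tree level terms keep their form with $R=r_1+r_2$. The anomaly of $\delta Q_a$ is $r_a$. The equations become
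\begin{align}
&\U'r_1-r_1r_2\equiv0,\qquad mM\equiv Mm\equiv\operatorname{diag}(r_11_{F_1},r_21_{F_2}),\label{an1}\\
&\eta T+\tr m'M+(N_2-N_1)\frac{\nu}{x^2}\equiv0,\label{an2}\\
&\eta M+MmM\equiv0.\label{an3}
\end{align}
It follows that $(x\eta)^2$ is a polynomial in $z$ of degree $2k+2$, equal to $\nu^2$ at $z=0$. We again write $\Sigma$ for the normalized double cover of the $x$ plane. A solution is now called ordinary if $\nu\ne0$, $\beta_1\beta_2\neq0$, and $\det m$ has no zero in common with $(x\eta)^2$.

For ordinary solutions we derive the analog of (\ref{csw}) from the prescription of \cite{dv}. In the matrix model $X$ is an $n_1\times n_2$ matrix, with $g_sn_a=S_a$. Take $n_2\ge n_1$. The angular integral \cite{df} leaves the eigenvalues $z_i$ of $X\bar X$, with measure
\[
\prod_{i<j}(z_i-z_j)^2\prod_i z_i^{\,n_2-n_1}\Big/\operatorname{Vol}U(n_2-n_1).
\]
The quark integral gives $\beta_2^{\,n_1-n_2}\prod_i\det m(\sqrt{z_i})^{-1}$. For an eigenvalue density $\rho$ of total weight $S_1$, the planar free energy is
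\[
\mathcal F=\int\rho\,(V-\nu\log z)-\iint\rho(z)\rho(z')\log(z-z')+\nu^2\left(\tfrac34-\tfrac12\log\nu\right).
\]
The glueball superpotential is the derivative of $\mathcal F$ in the direction given by the ranks, plus the quark term and $\sum S_a\log\kappa_a$. Its critical points are therefore those of
\begin{align*}
\mathcal W={}&\int\varrho(z)\Big[V-\nu\log z-2\int\rho(z')\log(z-z')\Big]\\
&+(N_2-N_1)\Big[\nu(1-\log\nu)-\int\rho\log z\Big]+\int\rho\log(\kappa\det m)+\nu\log(\kappa_2\beta_2),
\end{align*}
where $\varrho$ has fixed integer weight on each cut, and $\rho$ and $\nu$ are free.

Varying $\varrho$ gives the equation for $r_1$. Since $\varrho$ multiplies $V$, it is the eigenvalue density in the gauge theory. Thus $\chi=x^{N_2-N_1}\chi_1(z)$, with $\chi_1=\exp\int\varrho(z')\log(z-z')$. Varying $\rho$ shows that the boundary values of $\chi$ on the two sides of each cut have product $\kappa\det m$. So $\chi$ continues through every cut to the same function $\kappa\det m/\chi$. Varying $\nu$ gives $(-1)^{N_1}\chi_1(0)=\kappa_2\beta_2\nu^{N_1-N_2}$, on the sheet where $R_1$ is finite at $z=0$. Altogether:
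\begin{equation}
\begin{gathered}
\chi\ \text{is meromorphic on }\Sigma,\ \text{finite for }x\ne0,\infty,\qquad\chi\chi^\sigma=\kappa\det m,\\
\chi\simeq(-1)^{N_1}\kappa_2\beta_2\,r_2^{\,N_1-N_2}\quad\text{at the pole of }R_2\text{ over }x=0.
\end{gathered}\label{dv}
\end{equation}
Applying $\sigma$ gives the last line with $1\leftrightarrow2$. Higgs vacua are reached by moving roots of $\det m$ through the cuts, as in \cite{csw}. The branches of the logarithms affect only the signs of the $\kappa_a$. Our choice is the one for which $k=0$ gives $S_1^{N_1}=g^{N_2}\beta_1\kappa_1$ and $S_2^{N_2}=g^{N_1}\beta_2\kappa_2$.

Define $\Omega^A$ and $\Omega^C$ by (\ref{Om}). A component $\Omega_I$ selects $u_a$ upper rows and $l_a$ lower rows in flavor block $a$. Assign it the weight
\[
\delta_I=N_1-N_2+F_2-u_2-l_1 .
\]
Let $\Omega_{(a)}$ be the component whose expansion at $A$ is $\chi\det M_{aa}$. The vacuum conditions are:
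\begin{itemize}
\item[(V1)] $\Omega^A$ and $\Omega^C$ are the expansions of a meromorphic vector $\Omega$. At finite $x$, the function $x^{\delta_I}\Omega_I$ is finite wherever $R_1$ is, and $x^{-\delta_I}\Omega_I$ is finite wherever $R_2$ is.
\item[(V2)] At a pole of $R_2$ over $x=0$, $\;\Omega_{(2)}\,r_2^{\,N_2-N_1-F_2}\to(-1)^{N_1}\kappa_2$. The same holds with $1\leftrightarrow2$.
\end{itemize}

For ordinary solutions these are equivalent to (\ref{dv}). At $x\ne0$ the argument of section 2.2 applies unchanged. Over $x=0$ there are two points. At the pole of $R_2$ we have $r_1=O(x)$ and $r_2\simeq\nu/x$. Then (\ref{grade}) and (\ref{an1}) give
\[
M_{11}=O(x),\qquad M_{12},M_{21}=O(1),\qquad M_{22}\simeq m_{22}(0)^{-1}r_2 .
\]
The minor of $M$ in $\Omega_I$ has $l_1$ rows in block 1 and $F_2-u_2$ columns in block 2, so it is $O(x^{\,l_1+u_2-F_2})$. With $\chi=O(x^{N_2-N_1})$ this is (V1). Since $\det M_{22}\simeq r_2^{F_2}/\beta_2$, condition (V2) is the last line of (\ref{dv}). The other point is treated by $1\leftrightarrow2$, which reverses the sign of $\delta_I$. For exceptional solutions, (V1) and (V2) are our prescription.

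\subsection{The map between vacua}

We use (\ref{map}), with $\tilde R_a=-R_a$ as series at infinity. It preserves the grading. The series $Z$ is graded like $\tM$, so the singlet equations are again equivalent to (\ref{Fterm}). By (\ref{id1}), the magnetic versions of (\ref{an1}) and (\ref{an3}) hold, as does (\ref{Fterm}).

The degree of $\tilde\chi$ is $(2k+1)n-N_1-N_2=\tN_1+\tN_2$. From (\ref{an1}) we now have
\begin{equation}
\tr(\eta+2mM)\equiv(F_2-F_1)\,\nu/x.\label{trace}
\end{equation}
Then (\ref{id2}) and (\ref{an2}) give
\[
\tilde\eta\tilde T+\tr\tm'\tM\equiv(F_2-F_1-N_2+N_1)\,\frac\nu{x^2}=-(\tN_2-\tN_1)\,\frac{\tilde\nu}{x^2},
\]
which is the magnetic (\ref{an2}). For $\nu\ne0$ these two relations force the ranks (\ref{ranks}).

Identify the curves as before. By (\ref{id3}), $\tilde\Omega=J\Omega/(g^n\kappa)$ provided $\kappa\tilde\kappa=g^{-2n}$. As functions on $\Sigma$ we have $r_{1,2}=\frac12(\U'-\eta\mp\nu/x)$, and so
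\[
\tilde R_1=R_2-V',\qquad \tilde R_2=R_1-V'.
\]
The map $J$ exchanges $u_a$ with $l_a$. The electric and magnetic weights of corresponding components therefore add up to $(F_1-F_2)+2F_2-n=0$. Hence the two halves of (V1) are exchanged.

For (V2), a pole of $\tilde R_1$ is a pole of $R_2$, and there $\tilde r_1/r_2\to1$. Moreover $(J\Omega)_{(1)}=(-1)^{F_1}\Omega_{(2)}$ and $\tN_1-\tN_2-F_1=N_2-N_1-F_2$. Thus
\[
\tilde\Omega_{(1)}\,\tilde r_1^{\,\tN_1-\tN_2-F_1}\to\frac{(-1)^{F_1+N_1}}{g^n\kappa_1}.
\]
This must equal $(-1)^{\tN_2}\tilde\kappa_1$. Together with $1\leftrightarrow2$, the requirement is
\begin{equation}
\kappa_1\tilde\kappa_1=\kappa_2\tilde\kappa_2=(-1)^{(k+1)n+N_1+N_2}\,g^{-n},\label{scale}
\end{equation}
which implies $\kappa\tilde\kappa=g^{-2n}$. The relation (\ref{scale}) keeps its form when the two theories are exchanged and $g\to-g$. So the map is invertible, as in section \ref{sec:map}.

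As a check, take $k=0$ and integrate out the bifundamentals. The low energy scales of the first group are $g^{N_2}\kappa_1$ and $(-g)^{\tN_2}\tilde\kappa_1$, with product $(-1)^{F_1-N_1}g^{-F_1}$. This is the SQCD relation \cite{is}, including its sign, for the coupling $gM\bar qq$.

Under the $R$-symmetry used earlier, $\kappa_1$ and $\kappa_2$ have charges $\pm2(N_1-N_2)$. Hence
\[
\langle W\rangle=\Res\U T+(N_2-N_1)\nu,\qquad
\langle\tilde W\rangle=-\Res\U\tilde T-(\tN_2-\tN_1)\nu+W_0 .
\]
By (\ref{id4}) and (\ref{trace}), the terms in $\nu$ cancel in the difference. We arrive at the main result.

\medskip
\noindent\emph{Let the scales obey (\ref{scale}). For every $k$ and all couplings in (\ref{Wprod}), the map (\ref{map}) is a bijection from the solutions of the electric vacuum equations to those of the magnetic theory with superpotential (\ref{Wmag}), (\ref{W0}). Corresponding vacua have the same curve, and}
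\[
\langle W\rangle=\langle\tilde W\rangle+(F_1+F_2)\sum_{V'(z)=0}V(z).
\]
\emph{The prescription for exceptional solutions is not used for pairs that are ordinary on both sides.}

\subsection{Dual configurations in M-theory}

Put $v=R_1$ and $w=z$. The first equation in (\ref{an1}) becomes
\begin{equation}
\mathcal P(v,w)=wv^2-\big(wV'(w)-\nu\big)v+\varphi(w)=0,\qquad\deg\varphi\le k.\label{plane}
\end{equation}
This curve has genus at most $k$, and its three ends are the NS branes. They are $A$ ($w\to\infty$, $v\to0$), $B$ ($v\to\infty$, $w\to0$) and $C$ ($w\to\infty$, $v\simeq V'$). In the magnetic theory $\tilde R_2=v-V'$ vanishes at $C$, so the same curve is read in the order $C,B,A$.

To describe semi-infinite D4-branes we take $m$ diagonal, with entries $m_f(w)=\lambda_fw^k+\cdots$ and $\lambda_f\ne0,g$. We write $f\in a$ for a flavor of the $a$th group. Consider an ordinary vacuum with an irreducible curve. We assume that $w$, the $m_f$ and the polynomials $\Delta_f$ defined below have no repeated or common roots. Then $M$ is diagonal, because $m_fM_{ff'}$ and $M_{ff'}m_{f'}$ are both polynomials for $f\ne f'$.

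Let $G_f=M_{ff}/x$. By (\ref{an1}), with polynomials $\xi_f$ of degree less than $k$,
\[
m_fG_f=v-\xi_f\quad(f\in1),\qquad m_fG_f^\sigma=V'-v-\xi_f\quad(f\in2).
\]
Also $\tm_f=w\,m_fG_fG_f^\sigma$. Set $H_f=1-\epsilon G_f$ for $f\in1$ and $H_f=1-\epsilon G^\sigma_f$ for $f\in2$. We define the coordinate $t=\exp(-(x^6+ix^{10})/R_{10})$ of the M5-brane by
\begin{equation}
t\ \propto\ \chi_1\,\frac{\prod_{f\in1}H_f}{\prod_{f\in2}m_fH_f}.\label{t}
\end{equation}

The number $\epsilon$ is the normalization of the quark fields, and changing it does not change the vacuum. As $\epsilon\to0$, the right side of (\ref{t}) tends to $\chi_1/\det m_{22}$. For large $\epsilon$ we use $\chi\det M=g^n\kappa\tilde\chi$, which is the first component of $\tilde\Omega$. After division by $(-\epsilon)^{F_1-F_2}$, the right side tends to
\[
g^n\kappa\,\tilde\chi_2/\det\tm_{22},\qquad \tilde\chi_2=x^{\tN_2-\tN_1}\tilde\chi .
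\]
So within each vacuum, one family of fivebranes joins the electric characteristic function to the magnetic one.

From now on $\epsilon=1$. Over each root of $m_f$, the function $G_f$ has a simple pole on exactly one sheet. By (V1) and (\ref{dv}), $\chi_1$ has a simple zero there and none on the other sheet. Hence $t$ is finite and nonzero at all these points. Its zeros and poles away from $A,B,C$ are the zeros of the $H_f$, with $f\in1$ and $f\in2$ respectively. They lie over the roots $w_{f,i}$ of
\begin{equation}
\begin{aligned}
\Delta_f&=w\,m_fH_fH_f^\sigma=\tm_f+w(m_f+2\xi_f-V')\pm\nu\\
&=(\lambda_f-g)\prod_{i=1}^{k+1}(w-w_{f,i}),
\end{aligned}\label{Delta}
\end{equation}
with the upper sign for $f\in1$. There are thus $(k+1)F_1$ semi-infinite D4-branes on the right and $(k+1)F_2$ on the left. The behavior at the ends follows from (\ref{dv}). Normalizing $t$ at $B$,
\begin{equation}
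A:\ t\simeq\frac{w^{N_1-kF_2}}{c},\qquad B:\ t\simeq v^{N_2-N_1+F_1-F_2},\qquad C:\ t\simeq c'w^{kF_1-N_2},\label{bend}
\end{equation}
\begin{equation}
c=(-1)^{N_2+F_1}\kappa_1\prod_{f\in2}(\lambda_f-g),\qquad c'=(-1)^{N_2+F_1}\kappa_2\prod_{f\in1}(\lambda_f-g).\label{cc}
\end{equation}
For $k=1$ these are the bendings imposed in \cite{ls}.

The couplings can be read off from the brane. For $f\in1$, the $k+1$ zeros of $H_f$ lie on the graph $v=p_f(w)$, where $p_f=m_f+\xi_f$. So $p_f$ is their interpolating polynomial, and $\lambda_f$ is its leading coefficient. Since $\mathcal P(p_f,w)=m_f\Delta_f$,
\begin{equation}
m_f(w)=\frac{\mathcal P(p_f(w),w)}{(\lambda_f-g)\prod_i(w-w_{f,i})}.\label{dict}
\end{equation}
For $f\in2$, the polynomial $p_f$ interpolates $V'-v$, and the numerator is $\mathcal P(V'-p_f,w)$. The scales then follow from (\ref{cc}), and the magnetic singlets from (\ref{Delta}).

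Conversely, take a fivebrane with (\ref{plane}), (\ref{bend}) and these numbers of zeros and poles, subject to the same genericity assumptions. Divide the zeros, and the poles, into sets of $k+1$, and use the formulas above to define $m_f$, $G_f$, $\chi_1$ and $\kappa_a$. Then (\ref{an1}) holds by construction, and (\ref{an3}) holds because $m_f$ divides $\mathcal P(\xi_f,w)$ for $f\in1$ and $\mathcal P(V'-\xi_f,w)$ for $f\in2$. The function $\chi\chi^\sigma/\det m$ has no zeros or poles at finite $x$, so it is constant and (\ref{dv}) holds. The left side of (\ref{an2}) is then $\sigma$-invariant. Its poles cancel at $x=0$ and at the roots of $m_f$, so it is a polynomial. Every such fivebrane therefore comes from a vacuum.

The electric formulas do not require $g\ne0$. The curve of \cite{ls}, with $A$ parallel to $C$, is the case $k=1$, $V'=1$. Here (\ref{plane}) reads
\[
w=\frac\zeta v+\frac{\zeta'}{v-1},\qquad \zeta=S_1,\quad\zeta'=-S_2 .
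\]
Let the two D4-branes of a flavor $f\in1$ sit at $v=a,b$. The line $v=p_f(w)$ through them meets the cubic once more, at $v=\xi_f=-\lambda_f\langle\bar Q_fQ_f\rangle$. The slope of the line, and the sum and product of the three roots, give
\begin{equation}
m_f(0)=a+b-1,\qquad \frac1{\lambda_f}=-\frac{\zeta}{ab}-\frac{\zeta'}{(1-a)(1-b)},\qquad \langle\bar Q_fQ_f\rangle=\frac{\zeta}{ab}.\label{LS}
\end{equation}
For $f\in2$, replace $(a,b,\zeta,\zeta')$ by $(1-a,1-b,-\zeta',-\zeta)$. Equations (\ref{cc}) and (\ref{LS}) are the dictionary for the curve of \cite{ls}.

It remains to take the type IIA limits, for which we follow the method of \cite{ss,ls}. Let $g\ne0$ and $V'(0)\ne0$, and consider vacua of genus zero. Choose a coordinate $y$ with $A,C,B$ at $0,1,\infty$. Then
\[
w=\frac\zeta y+\frac{\zeta'}{y-1},\qquad
t\propto y^{kF_2-N_1}(y-1)^{N_2-kF_1}\,\frac{\prod_{i=1}^{(k+1)F_1}(y-y_i)}{\prod_{j=1}^{(k+1)F_2}(y-y'_j)} .
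\]
We send $R_{10}\to0$ and $\zeta\sim\zeta'\to0$, with $R_{10}\log|\zeta|$ fixed. The curve (\ref{plane}) degenerates to $vw(v-V')=0$. Points at finite $w\ne0$ on $A$ have $y=O(\zeta)$, and those on $C$ have $y-1=O(\zeta)$.

\subsubsection{Electric configuration}

Keep $m$ fixed and take weak electric coupling, in the vacuum with unbroken gauge group. Then $\tm_f,\xi_f,\nu\to0$ and $\Delta_f\to w(m_f-V')$. Each flavor has one D4-brane on $B$. Its other $k$ branes are on $C$ for $f\in1$ and on $A$ for $f\in2$. Hence
\[
t\sim y^{-N_1}\quad(|\zeta|\ll|y|\ll1),\qquad t\sim(y-1)^{N_2}\quad(|\zeta|\ll|y-1|\ll1).
\]
The two necks wrap the M-theory circle $N_1$ and $N_2$ times. Relative to $B$, we find $x^6_A=N_1R_{10}\log|\zeta|<0$ and $x^6_C=-N_2R_{10}\log|\zeta|>0$. The order is $A,B,C$, and the gauge group is $SU(N_1)\times SU(N_2)$.

\subsubsection{Magnetic configuration}

Now keep $\tm$ fixed and take weak magnetic coupling, with the magnetic group unbroken, so that $\tM\to0$. By (\ref{id1}), $m_f,\xi_f\to0$. Therefore $p_f\to0$ and $\Delta_f\to\tm_f-wV'$. All zeros of $t$ lie on $A$ and all poles lie on $C$, at positions set by the singlets. In the two necks
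\[
t\sim y^{\tN_1},\qquad t\sim(y-1)^{-\tN_2},
\]
so $x^6_A=-\tN_1R_{10}\log|\zeta|$ and $x^6_C=\tN_2R_{10}\log|\zeta|$. For positive $\tN_a$ the order is $C,B,A$, and the gauge group is $SU(\tN_2)\times SU(\tN_1)$. For $k=1$ these are the two configurations of \cite{ls}. They are the two weakly coupled ends of a family whose members are vacua of both theories.

\section{Concluding remarks}

We have matched the vacua of the $SU(N)\times SU(N')$ theory with those of its magnetic dual, for a superpotential of any degree and general meson couplings. The two theories share one curve and one vector $\Omega$ of functions on it, and duality permutes the components of $\Omega$. For diagonal couplings this also determines the M5-brane in terms of the field theory parameters. For the adjoint theory it gives the agreement of vacua conjectured in \cite{maz}, with the singlet superpotential completed as in (\ref{W0}).

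Our results concern holomorphic quantities only, and we have not followed the baryons. For exceptional vacua the conditions (V), (V1) and (V2) are an assumption, and a microscopic derivation of them would be useful. It would also be interesting to extend the method to orthogonal and symplectic factors and to the longer chains of \cite{bh}.

\end{document}
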